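# The Game Chromatic Number of Large Square Grids Is Five

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the graph coloring game, Alice and Bob alternately color vertices properly, and Alice wins if the whole graph becomes colored. We prove that Bob wins with four colors on every grid $P_h\square P_n$ with $h,n\ge10^{15}$. These grids therefore have game chromatic number five. This settles the previously open four-color game on all sufficiently large grids. Earlier results covered grids with at most four rows, where four colors suffice.

The proof uses long sequences of threats that run horizontally or vertically. Bob wins if two suitable sequences cross. We show that he can create such sequences, turn them through a right angle, and store many of them at once.

The strategy works even if Alice may pass. It consequently applies to every graph of maximum degree four that contains a large grid, including all large cylinders and tori.

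## 1 Introduction

The *graph coloring game* is a two-player game on a graph $G$ with a palette of $q$ colors. Alice and Bob, starting with Alice, take turns giving an uncolored vertex a color that none of its neighbors has. Alice wins if every vertex receives a color, and Bob wins otherwise. The *game chromatic number* $\chi_g(G)$ is the least $q$ for which Alice has a winning strategy. The game was proposed by Brams for maps and rediscovered by Bodlaender [5]; see [3] for its history. Forests satisfy $\chi_g\le4$ [10], while deciding whether $\chi_g(G)\le q$ is PSPACE-complete [7].

Five colors always suffice on a rectangular grid, because its maximum degree is four. The question is whether four suffice. Grids with two and three rows were treated by Bartnicki et al. [2] and by Raspaud and Wu [11]. Brosse, Martins, Nisse, and Sampaio [6] recorded that the value was known only for small heights, and proved that Alice also wins with four colors on four rows. On the other hand, Raspaud and Wu [11] showed that sufficiently large tori with an even side need five colors.

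We prove that all sufficiently large planar grids need five colors. Table 1 compares this with the earlier results. The size threshold is not optimized, and we do not determine the intermediate sizes.

| Graph | Restrictions | Result |
|---|---|---|
| $P_2\square P_n$, $P_3\square P_n$ | $n\ge4$ | $\chi_g=4$ [2, 11] |
| $P_4\square P_n$ | $n\ge18$ | $\chi_g=4$ [6] |
| $C_{2h}\square C_n$ | $h\ge3$, $n\ge7$ | $\chi_g=5$ [11] |
| $P_h\square P_n$ | $h,n\ge10^{15}$ | $\chi_g=5$, Theorem 2 **(this paper)** |
| $P_h\square C_n$, $C_h\square C_n$ | $h,n\ge10^{15}$, any parities | $\chi_g=5$, Theorem 3 **(this paper)** |

*Table 1. Game chromatic numbers of grids, cylinders, and tori.*

The main obstacle is that Alice can repeat Bob's color on a diagonally adjacent vertex. The two common neighbors are then safe forever. This resembles the brick pairing that defends the $2\times2$ square in Harary's polyomino games [4], and the patterns it creates resemble tatami tilings [9]. Repeated colors are also the basis of Alice's strategy in [6]. Bob must make her repetition illegal, which requires him to play in both classes of the bipartition.

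We use the standard language of threat sequences, as in Go-Moku [1], and borrow the word *ladder* from Go. Allowing Alice to pass, so that a local win transfers to a larger graph, is a device also used by Dunn et al. [8]. The proof below is self-contained and uses no computer search.

The remaining sections are arranged as follows.

- Section 2 introduces threats and plans. Section 3 states the theorems and outlines the strategy.
- Section 4 constructs the strategy on rectangular grids.
- Section 5 transfers it to other graphs, and Section 6 lists open problems.

## 2 Preliminaries

### 2.1 Grids and Colorings

We identify a grid with a rectangle in $\mathbb Z^2$. The vertex $(a,b)$ lies in column $a$ and row $b$. East and north are the directions of increasing $a$ and $b$. Distance means graph distance. A vertex is *even* or *odd* according to the parity of $a+b$. We freely translate, rotate, reflect, and rename colors. The words even and odd refer to the current coordinates.

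Unless stated otherwise, the palette is $\{1,2,3,4\}$ and Alice may pass. A *stone* is a colored vertex. A color is *legal* at an uncolored vertex if no neighbor has it. Thus a stone affects legality only at vertices of the opposite parity. Two stones are *twins* if they have the same color and their positions differ by $(\pm1,\pm1)$.

### 2.2 Threats and Plans

A *threat* consists of an uncolored *center* $u$, an uncolored neighbor $z$ called its *target*, and a *missing color* $m$. The other three neighbors of $u$ must carry the three colors other than $m$, and $m$ must be legal at $z$. If Bob is to move, he wins by coloring $z$ with $m$.

Alice has only two kinds of answer. She can *fill* $z$ with a color other than $m$, or *guard* $z$ by giving color $m$ to a neighbor of $z$. Coloring $u$ is a case of guarding.

A *step* $y^c\xrightarrow{u}z$ colors $y$ with $c$ and creates a threat with center $u$ and target $z$. A *plan* is a sequence of steps, with vertices $y_i,u_i,z_i$ and missing colors $m_i$, such that:

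- **(P1)** The vertices $y_i,z_i$ are distinct, uncolored, and of one parity. The color intended for $y_i$ is legal there.
- **(P2)** After $y_1,\dots,y_i$ are colored, $(u_i,z_i,m_i)$ is a threat.
- **(P3)** For $i<j$, if $z_i$ is at distance two from $y_j$, then the color of $y_j$ is not $m_i$. If $z_i$ is at distance two from $z_j$, then $m_j\ne m_i$.

A *winning plan* is defined in the same way, except that its last step, written $\xrightarrow{u}z$, colors no vertex. Its last threat is therefore already present after the earlier steps.

**Lemma 1 (Playing a plan).** *Bob, to move, can play the steps of a plan in order. Unless he wins, Alice answers each step by filling or guarding its target, and the remaining steps still form a plan. A winning plan wins the game.*

*Proof.* Her answer to step $i$ is on or next to $z_i$. For $j>i$, the neighbors of $u_j$ are old stones, vertices $y_l$, and $z_j$. Hence $u_j$ is not adjacent to $z_i$, and the answer occupies no vertex of a later step. By (P3), it makes no later color illegal. In a winning plan, the last threat therMy write-up was cut off at this point, so I continue from the interrupted sentence: in a winning plan, the last threat therefore remains when Bob is to move. ∎

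A move *touches* a plan if it is on some $y_i,u_i,z_i$, or adjacent to some $y_i$ or $z_i$. A plan survives every move that does not touch it.

A move of Bob is *forcing* if it leaves a winning plan within distance ten of that move. Alice must then answer nearby or lose. Every step of a plan is forcing. Bob *secures* a position if he reaches it, again with the move, using only forcing moves. Whenever we say that Bob can obtain something, the alternative that he wins outright is understood.

## 3 Main Results

**Theorem 2 (Large grids).** *If $h,n\ge10^{15}$, then $\chi_g(P_h\square P_n)=5$. With at most four colors, Bob wins regardless of who starts, even if Alice may pass.*

**Theorem 3 (Graphs containing a large grid).** *If $G$ has maximum degree four and contains $P_n\square P_n$ as a subgraph for $n=10^{15}$, then $\chi_g(G)=5$.*

Two diagonally adjacent stones of different colors can start a *ladder*, a plan that zigzags along two rows or two columns. Bob wins when two ladders of the same parity cross. The proof arranges such a crossing in three stages.

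First, Bob obtains one ladder. If Alice does not answer an isolated stone with a twin, he gets a ladder at once. If she always does, he uses a stone of the other parity to make a needed twin illegal.

Second, he controls the axis of the ladder. He places a stone beside it, and after every reply he can secure a perpendicular ladder. Thus he can produce a ladder that runs along any sufficiently wide empty strip.

Third, he plays in many strips at once. Alice can spoil at most half of them, so Bob obtains crossing families of horizontal and vertical ladders. If their parities differ, one further stone corrects the parity.

## 4 Strategy and Proofs: The Four-Color Game on Large Grids

### 4.1 Rings, Tracks, and Ladders

We begin with a short win around a single vertex.

**Lemma 4 (Ring).** *Let $W=(-1,-1)$ have color 1. Let exactly one of $X=(0,0)$ and $Y=(1,-1)$ be a stone, of color 2. Suppose that all other vertices within distance two of $X$ are uncolored. Suppose also that every color is legal at the uncolored even vertices within that distance, with these permitted exceptions:*

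- *color 1 anywhere except $(1,1)$;*
- *color 3 at $(0,-2)$;*
- *color 2 anywhere, if $X$ is the stone.*

*Then Bob has a winning plan.*

*Proof.* Let $Y'$ be the uncolored one of $X,Y$. The plan is
$$
(Y')^3\xrightarrow{(0,-1)}(0,-2),\quad
(-1,1)^4\xrightarrow{(-1,0)}(-2,0),\quad
(1,1)^1\xrightarrow{(1,0)}(2,0),\quad
\xrightarrow{(0,1)}(0,2).
$$
It uses none of the excepted colors. All distances considered in (P3) equal four. ∎

Let $v_1-v_0=(\pm1,\pm1)$, and let $e$ be its horizontal or vertical component. The *track* $T(v_0,v_1,e)$ is defined by
$$
v_{i+2}=v_i+2e,\qquad u_i=\tfrac12(v_{i-1}+v_{i+1}),\qquad z_i=2u_i-v_i .
$$
Its step $i\ge1$ is $v_{i+1}\xrightarrow{u_i}z_i$. Its *parity* is that of $v_0$.

```
row  2    .   .   z2  .   z4  .
row  1    .   v1  u2  v3  u4  v5
row  0    v0  u1  v2  u3  v4  u5
row -1    .   z1  .   z3  .   z5
column    0   1   2   3   4   5
```

*Figure 1. The standard track. For a track that starts farther west, we continue this numbering to negative indices.*

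Tracks are finite. Their lengths, always at least 100, will be specified in Sections 4.5 and 4.6. An assumption that certain rows or columns are empty is needed only as far as the tracks concerned extend, with a margin of five.

A *ladder* is a plan consisting of at most two preliminary steps followed by all steps of a track. Bob can play the preliminary steps at once, so we assume that a secured ladder has none.

Write $c_i$ for the color of $v_i$, and assume $c_0\ne c_1$. Each step must satisfy $\{c_{i-1},c_i,c_{i+1},m_i\}=\{1,2,3,4\}$. There are two choices at step 1. A later step is one of the following:
$$
\textit{ordinary: } (c_{i+1},m_i)=(m_{i-1},c_{i-2}),\qquad
\textit{special: } (c_{i+1},m_i)=(c_{i-2},m_{i-1}).
$$
On a track, (P3) says only that $m_i\ne m_{i-2}$. This holds exactly when **no two consecutive steps are special**. Ordinary steps alone give a *periodic* coloring, with $c_{i+4}=c_i$ and $m_i=c_{i+2}$.

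An *obstruction* is an illegal color at some $v_{i+1}$ or $z_i$. We do not count $c_0,c_1$ in step 1 or $c_1$ in step 2, since those steps never use them. A track is *open* if:

- $v_0,v_1$ are stones of different colors, and all its other vertices are uncolored;
- obstructions occur only at targets, with at most one at each;
- $z_i$ and $z_{i+1}$ are not both obstructed for any $i\ge2$.

**Lemma 5 (Coloring a track).**

*(a) An open track carries a ladder.*

*(b) Within 24 unobstructed steps, Bob can change the coloring of a track so that it continues as any prescribed periodic coloring.*

*Proof.* For (a), choose step 1 so that $m_1$ is legal. Make a later step special only when its ordinary missing color is illegal.

For (b), the state $(c_{i-1},c_i,c_{i+1},m_i)$ changes from $(a,b,c,d)$ to $(b,c,d,a)$ in an ordinary step, and to $(b,c,a,d)$ in a special step. Four ordinary steps preserve the state. Making only the $r$th of the four special, for $r=2,3,4$, exchanges entries $r-1$ and $r$. Every permutation of four entries is a product of at most six such exchanges. Each block of four begins with an ordinary step. ∎

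**Lemma 6 (A stone on the track).** *Let $v_0,v_1$ have different colors, and let $k\ge2$. Suppose that one of $v_{k+1},z_k$ is a stone of color $t$, while the other vertices of the first $k$ steps are uncolored and unobstructed. Then Bob has a winning plan, unless $k=2$ and $t=c_1$.*

*In the exceptional case he has a ladder, provided that the stone is $v_3$ and the rest of the track is uncolored and unobstructed.*

*Proof.* Follow the first $k-1$ steps by the threat with center $u_k$. This is a winning plan if
$$
c_{k-1},c_k\ne t,\qquad\text{and}\qquad m_{k-2}\in\{c_k,t\}\ \text{ when }k\ge3. \tag{1}
$$
The second condition gives (P3) for the last threat. For $k=2$ and $t\ne c_1$, choose $c_2\ne t$.

For $k\ge3$, first arrange $c_{k-1}\ne t$. If $k\le4$, one of the two periodic colorings does this. If $k\ge5$, take a periodic coloring and, if necessary, make step $k-3$ special. This exchanges $c_{k-2}$ and $c_{k-1}$. Finally, make step $k-1$ special exactly when $m_{k-2}=t$. Then (1) holds.

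In the exceptional case, follow step 1 by the track starting with $v_2,v_3$. Choose its first missing color different from $m_1$. ∎

**Lemma 7 (Crossing).** *Suppose that Bob, to move, has a horizontal and a vertical ladder of the same parity, without preliminary steps. If their tracks cross, with no stone within distance 100 of the crossing, then he wins.*

*Proof.* Let the horizontal track be standard, and let the vertical ladder head north. After translation, one of its steps colors $z_1=(1,-1)$. Bob plays the vertical ladder through that step, which he makes ordinary. Let $t$ be the color of $z_1$, and let $m$ be the last missing color. The preceding missing color is $t$.

He now uses the horizontal ladder through $v_1$, followed by $\xrightarrow{u_1}v_2$. By Lemma 5(b), he may prescribe its periodic coloring. By (1), it suffices that $c_0,c_1\ne t$ and that all colors used are legal.

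If the vertical ladder came through $(0,-2)$, the only relevant guards are color $t$ at $(-1,-2)$ and color $m$ at $(2,-1)$. Choose $c_0=m$ and $c_1\ne t$. If it came through $(2,-2)$, the only relevant guards have color $m$ and lie at $(0,-1)$ or $(-1,-2)$. Choose $c_0,c_1\notin\{t,m\}$. Since $m_{-1}=c_1$, all colors are legal in both cases. ∎

### 4.2 From a Lone Stone to a Ladder

**Lemma 8 (Lone stone).** *Let $A=(0,0)$ have color 1. Let $w=(a,b)$, with $a\le0$, be a second stone, or let $w$ be absent. Assume that $w$ is neither a twin of $A$ nor an odd vertex of column 0. Apart from $A$ and $w$, assume that:*

- *columns $-1,\dots,5$ contain no stone;*
- *column $-2$ contains no odd stone, except possibly stones of color 1 at $(-2,\pm1)$.*

*Then Bob, to move, can secure an even vertical ladder.*

*Proof.* We may assume that $b\ge0$ and that $w$ has color 1 or 3. Put $X=(1,-1)$, and consider
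$$
T_N=T(X,A,\text{north}),\qquad T_S=T(A,X,\text{south}).
$$
The permitted stones at $(-2,\pm1)$ obstruct neither track.

If $w=(-1,1)$, its color is 3. The steps
$$
(1,1)^4\xrightarrow{(0,1)}(0,2),\qquad X^2\xrightarrow{(1,0)}(2,0),
$$
followed by a periodic coloring of $T_S$, form a ladder. The only additional case of (P3) concerns $(2,0)$ and $(2,-2)$, whose missing colors are 3 and 1.

Otherwise Bob colors $X$ with 2. This is forcing by Lemma 4, with $A$ in the role of $W$. The track $T_S$ is open, since $w$ can obstruct only its first target.

Only $(-1,0)$ and $(2,-1)$ touch both tracks. Indeed, all other vertices touching $T_N$ lie in rows at least 0, and all others touching $T_S$ lie in rows at most $-1$. A reply at either of these two vertices leaves $T_S$ open. We may therefore assume that Alice's reply does not touch $T_N$. There are three cases.

*The stone $w$ lies on $T_N$.* Lemma 6 gives a win or a ladder, because $w=z_2=(-1,1)$ has already been treated.

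*We have $w=(-1,k)$ with $k\ge2$ even.* On $T_N$, this stone is adjacent to $v_{k+1},z_k,z_{k+2}$. Use the colors
$$
2,1,3,4,2,1,3,4,\dots\quad(k\equiv2\bmod4),\qquad
2,1,4,3,1,2,4,3,1,\dots\quad(k\equiv0\bmod4).
$$
The first sequence is periodic, and the second has only step 3 special. In both, $\{c_{k-1},c_k\}=\{1,3\}$, so step $k$ is legal. Make step $k+2$ special if necessary.

*In every other case*, $w$ causes at most one obstruction, at a target. Thus $T_N$ is open. ∎

If columns $-5,\dots,5$ contain no stone other than $A$ and $w$, reflection removes the assumption $a\le0$. Rotation gives a horizontal version of the lemma.

We say that Bob *probes* a vertex when he colors it and the eleven columns and eleven rows centered on it are otherwise empty. **After a probe, either Alice answers with a twin or Bob can secure a ladder.** This is because her reply cannot lie in both the row and the column of the probe.

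### 4.3 Walks and Walls

**Lemma 9 (Fork).** *Let $W=(-1,-1)$ be a stone, and suppose that Bob has just given $X=(0,0)$ a different color. Assume that $T(W,X,\text{east})$ and $T(W,X,\text{north})$ are open. Assume also that neither is obstructed at $z_2$ or $z_3$, and at most one is obstructed at $z_1$. Then the move is forcing. Unless Alice puts a twin of $X$ at $E=(1,1)$, Bob has a ladder after her reply.*

*Proof.* The first claim is Lemma 4. The vertex $E$ is $z_2$ on both tracks. Apart from $E$ and its neighbors, vertices $(a,b)$ touching the east track satisfy $a>b$, and those touching the north track satisfy $a<b$.

A reply other than $E$ therefore affects one of the tracks by at most an obstruction at $z_2$. That track stays open. If Alice gives $E$ a color different from that of $X$, apply Lemma 6 with $k=2$ to a track whose first target is unobstructed. ∎

If Alice plays the twin, Bob can repeat the construction with $E$ in place of $W$. We call this a *walk* heading northeast, and call its latest stone the *tip*. Walks in the other diagonal directions are defined by symmetry. A walk either yields a ladder or builds a diagonal line of twin pairs. Bob chooses their colors, subject only to consecutive pairs being different.

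**Lemma 10 (Wall).** *Let $W=(-1,-1)$ have color 1 or 2, and let $s>0$ satisfy $s\equiv2\pmod4$. Suppose that the vertices with $a+b=s$ and $a,b\ge-1$ are stones whose colors follow the pattern $\dots,1,1,2,2,1,1,\dots$. Suppose that $W$ is the only stone with $a,b\ge-3$ and $-3\le a+b<s$. Then Bob, to move, wins.*

*Proof.* We use induction on $s$. If $s=2$, we may assume by symmetry that $(1,1)$ and $(0,2)$ are twins. A winning plan is
$$
(0,0)^3\xrightarrow{(1,0)}(1,-1),\qquad
(-1,1)^4\xrightarrow{(-1,0)}(-2,0),\qquad
\xrightarrow{(-1,2)}(-2,2).
$$
Its last two missing colors differ, as (P3) requires.

Let $s\ge6$. Bob gives $X=(0,0)$ the color in $\{1,2\}$ not used on $W$. If Alice plays the twin at $E$, induction applies with $s-4$. Any other color at $E$ loses by Lemma 6.

As in Lemma 9, we may otherwise assume that her reply affects the east track by at most an obstruction at $z_2$. Make step 2 special, choosing $m_1=m_2\in\{3,4\}$ legal at $z_2$, and continue with ordinary steps. Then $c_i\in\{3,4\}$ for even $i\ge2$, and $m_i\in\{1,2\}$ for odd $i\ge3$.

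The track first meets the wall in its three consecutive stones $z_s,v_{s+1},v_{s+2}$.

If $v_{s+1},v_{s+2}$ have different colors, follow the first $s-1$ steps by $\xrightarrow{u_{s+1}}z_{s+1}$. The last missing color lies in $\{3,4\}$, so it differs from $m_{s-1}$.

Otherwise $z_s,v_{s+1}$ have different colors. Make step $s-2$ special as well, so that $c_{s-1}=c_{s-4}\in\{3,4\}$. Follow the first $s-2$ steps by $\xrightarrow{u_s}v_s$. In both cases we obtain a winning plan. ∎

For a general diagonal heading $d$, the condition on $s$ says that the wall passes through $W+td$ for a positive even integer $t$. The wall must span the quadrant that opens from $W$ in direction $d$.

### 4.4 Turning a Ladder

The next lemma applies when Alice answers a threat without using a twin. Let $\alpha,\beta,\gamma,\delta$ denote the four colors. A *lead-in* is a plan of one of the two forms
$$
(1,1)^\delta\xrightarrow{(0,1)}(0,2)
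\qquad\text{or}\qquad
(1,3)^\beta\xrightarrow{(0,3)}(0,4),\quad(1,1)^\delta\xrightarrow{(1,2)}(2,2).
$$
We require that its last missing color is $\gamma$, and that $\delta$ is also legal at its last target.

**Lemma 11 (Corner).** *Suppose that Bob has just played $(0,0)^\beta\xrightarrow{(-1,0)}(-1,-1)$, with missing color $\gamma$, and that he has a lead-in. Assume that:*

- *columns $1,\dots,7$ are empty;*
- *column 0 contains no odd stone, and no stone below row 0;*
- *below row 0, the only possible stones in columns $-2,-1$ are one of color $\beta$ at $(-2,-1)$ and one of color $\delta$ at $(-2,-3)$.*

*Unless Alice fills $(-1,-1)$ with $\beta$, Bob can secure an even vertical ladder.*

*Proof.* No answer to the threat touches the lead-in.

*Case 1: Alice fills the target with $\alpha$ or $\delta$.* Bob wins by following the lead-in with
$$
(1,-1)^\gamma\xrightarrow{(1,0)}(2,0),\qquad \xrightarrow{(0,-1)}(0,-2).
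$$
The missing color at $(2,0)$ is $\alpha\ne\gamma$, so (P3) holds.

*Case 2: Alice guards at a vertex other than $(0,-1)$.* Follow the lead-in by $T((1,1),(0,0),\text{south})$. Start its colors with $\delta,\beta,\gamma,\alpha,\delta$, and make only step 4 special.

The only possibly illegal colors are $\beta,\gamma$ at $z_2$, color $\gamma$ at $v_3$, and $\gamma,\delta$ at $z_4$. We use $m_2=\delta$, $c_3=\alpha$, and $m_4=\beta$. Again $m_1=\alpha$ is compatible with the lead-in. Thus we have a ladder.

*Case 3: Alice guards at $(0,-1)$.* Bob colors $A=(2,0)$ with $\gamma$. This is forcing, because the lead-in followed by $\xrightarrow{(1,0)}(1,-1)$ is a winning plan, with last missing color $\alpha$. A reply that destroys this plan is of one of the following kinds.

1. She colors $(1,0)$, or gives one of $(1,\pm1)$ a color other than $\gamma$. Apply Lemma 8 at $A$, with her reply as $w$. The stone at $(0,-1)$ is one of the permitted extra stones.

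2. She colors $(1,1)$ with $\gamma$. The lead-in, with its last move omitted, is now a winning plan with last missing color $\delta$. The other twin, at $(1,-1)$, is illegal.

3. She colors another vertex in a row at least 1. Bob uses $(1,-1)\xrightarrow{(1,0)}(1,1)$, choosing its color from $\{\alpha,\delta\}$ so that the other is legal at the target. He follows it by $T(A,(1,-1),\text{south})$, whose only obstruction is at $z_2$. This is a ladder.

4. She gives color $\alpha$ to $(1,-2)$ or $(2,-1)$. Bob wins by Lemma 4 in the odd class, with $W=(0,-1)$, $X=(1,-2)$, and $Y=(2,-1)$. The only illegal colors are $\gamma$ at $Y$, and $\beta,\gamma$ at the first target $(1,0)$. These are permitted. ∎

We now force such an answer by placing a stone beside the ladder.

**Lemma 12 (Turn).** *Suppose that Bob has a ladder, without preliminary steps, that follows the standard track through the empty columns $-50,\dots,50$. He colors $B=(1,-2)$ with 1, and Alice replies at $w$. If $w$ is a twin of $B$, or an even vertex in the row or column of $B$, then Bob can secure an even vertical ladder.*

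For every other reply, Lemma 8 at $B$ secures an odd vertical ladder. If the eleven rows centered on $B$ were empty, Bob may instead secure an odd horizontal ladder.

*Proof.* By Lemma 5(b), Bob may prescribe a periodic coloring of the ladder near $B$. We first dispose of three cases.

- Suppose that $w=(a,-2)$ with $|a|\le20$. Apply Lemma 8 at $w$, with $B$ as the second stone.
- Suppose that $w=v_1$ or $w=z_1$. Choose a periodic coloring satisfying (1), with final center $u_0$ or $u_1$, respectively. The resulting winning plan is not touched by $B$.
- Suppose that $w$ is the twin at $(2,-1)$. Bob plays through $v_4$ using a periodic coloring with $c_0=c_4=1$. This is legal, since $c_2,m_1,m_3\ne1$. Apply Lemma 11 with origin $v_4$ and $\beta=1$, taking step 4 as the lead-in. Only $m_2=1$ can be illegal at its target. Alice cannot fill $z_3$ with 1.

In the remaining cases, $w$ is a twin at $(0,-1)$, $(0,-3)$, or $(2,-3)$, or an even vertex off the track that lies in column 1 or outside columns $-20,\dots,20$. Bob plays through $v_4$ with
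$$
(c_0,c_1,c_2,c_3,c_4)=(2,3,1,2,4),\qquad (m_0,m_1,m_2,m_3)=(1,4,4,3).
$$
Here step 2 is special and the other nearby steps are ordinary. Neither $B$ nor $w$ makes any of these steps illegal.

Apply Lemma 11 with origin $v_4=(4,0)$ and $(\alpha,\beta,\gamma,\delta)=(2,4,3,1)$. The lead-in is $v_5^1\xrightarrow{u_4}z_4$, and only color 4 can be illegal at $z_4$. A guard at $(2,-1)$ has color $\beta$, and a twin at $(2,-3)$ has color $\delta$, as required.

We may therefore assume that Alice fills $z_3=(3,-1)$ with 4. In particular, $(2,-1)$ is uncolored.

```
row  1    .  3  .  2  .
row  0    2  .  1  .  4
row -1    .  .  .  4  .
row -2    .  1  .  .  .
row -3    .  .  *  .  .
column    0  1  2  3  4
```

*Figure 2. The position after Alice fills $z_3$. The stone $w$ and her answers to earlier steps are omitted. The star marks the position of $w$ treated last.*

Consider her earlier answer at $z_1=(1,-1)$, where color 1 was illegal. If she filled it with 2 or 3, there is now a threat with center $(2,-1)$ and target $(2,-2)$, and Bob wins. Otherwise $(1,-1)$ is uncolored, and only 1 and 4 are illegal there.

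Let $T'=T((2,0),(3,-1),\text{south})$. If $w\ne(2,-3)$, its only possible obstruction is color 1 at its third target $(1,-3)$. It is thus open unless $w=(1,-k)$ for an odd $k\ge3$. In that case $w$ is its $k$th target, and the plan of Lemma 6 wins. Indeed, for odd $k\ge5$, that plan keeps step 3 ordinary, with the legal missing color 4.

Finally, let $w=(2,-3)$. Bob plays
$$
(2,-2)^2\xrightarrow{(2,-1)}(1,-1),\qquad
(4,-2)^1\xrightarrow{(3,-2)}(3,-3).
$$
Apply Lemma 11 with origin $(4,-2)$ and $(\alpha,\beta,\gamma,\delta)=(4,1,3,2)$. In the present coordinates, the lead-in is
$$
(5,1)^1\xrightarrow{(4,1)}(4,2),\qquad (5,-1)^2\xrightarrow{(5,0)}(6,0).
$$
The stone $w$ is the permitted stone of color $\beta$. It also prevents Alice from filling $(3,-3)$ with $\beta$, so Bob secures the ladder. ∎

### 4.5 Building a Ladder in a Strip

Put $N=3\cdot10^{14}$, and center the board at the origin. A *vertical strip* consists of 5000 consecutive columns. Its *center* is a vertex of row 0 in a middle column. In this subsection, vertical tracks run to row $N$ or $-N$, and horizontal tracks have 500 steps. A strip is *ready* if Bob, moving next, can secure a vertical ladder in it.

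**Proposition 13 (One strip).** *Starting in an empty strip, Bob has a strategy with the following properties.*

1. *After each of his moves, the strip is ready.*
2. *If Alice answers each move in the strip, the strategy stops after one of her replies, with the strip ready.*

*Unless he wins outright, he makes at most 2000 moves, including those that secure the ladder. They lie within 1600 rows and columns of the center.*

*Proof.* Bob first seeks a ladder in any direction, and stops seeking as soon as he can secure one. We may therefore assume that Alice answers every probe with a twin, and every move of a walk with the twin that continues it.

**Opening.** Bob probes the center with color 1. After reflection in a vertical line and translation, this stone and its twin are $(-22,-22)$ and $(-21,-21)$.

To *walk to* $(j,j)$ means to walk northeast from $(-21,-21)$ until the tip is $(j,j)$, choosing the colors so that the last pair has color 1. In each such walk below, the tracks contain no stones beyond their initial pair. The only possible obstruction is a single one, at $z_4$ or $z_6$, in the last fork. Thus Lemma 9 applies throughout.

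Bob probes $(2,1)$ with color 2. We distinguish cases by the position of its twin.

**Case A: the twin is $(3,2)$ or $(1,2)$.** Bob walks to $W=(-1,-1)$ and colors $X=(0,0)$ with 2. Each track of Lemma 9 has at most one obstruction, at $z_4$. Color 2 is illegal at $(1,1)$, so Bob obtains a ladder.

**Case B: the twin is $(3,0)$.** Bob makes the same moves. The east track now contains a stone. However, $T_N=T(W,X,\text{north})$ is open, and the ring plan of Lemma 4 is valid. We may assume that Alice touches both. The following table lists all such replies.

| Reply | Continuation |
|---|---|
| $(1,0)$, $(-2,-1)$, $(-3,0)$ | $T_N$ remains open. |
| $(1,1)$, $(0,2)$ | Apply Lemma 6 to $T_N$ with $k=2$. Color 2 is illegal at $(1,1)$. |
| $(0,1)$; or $(1,2)$ with a color other than 2 | Lemma 4 wins, with $(2,1),(1,2),(0,1)$ in the roles of $W,X,Y$. |
| $(1,2)$ with color 2; or $(-1,2)$, $(0,3)$ with color 1 or 2 | The ring plan remains valid. |
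| $(-1,2)$, $(0,3)$ with color 3 or 4, say 3 | Use the ring plan with colors $4,4,3$ in its three moves. |
| $(-1,0)$, $(-2,0)$, $(-2,1)$ | Use the ladder below. |
| $(-1,1)$ with color 3 or 4 | There is a threat with center $(-1,0)$. |
| $(-1,1)$ with color 1 | $T(X,(-1,1),\text{north})$ is open. |
| $(-1,1)$ with color 2 | Continue with the final probe. |

For the sixth line, assume by symmetry that her color is not 3. Use
$$
(1,-1)^3\xrightarrow{(0,-1)}(0,-2),\qquad (1,1)^1\xrightarrow{(1,0)}(2,0),
$$
followed by $T(X,(1,1),\text{north})$. On this track make only step 2 special, with $m_1=m_2=3$. The missing colors at $(2,0)$ and $(2,2)$ are 4 and 3, so this is a ladder.

In the last line, put $W'=(-1,1)$.

**Case C: the twin is $(1,0)$.** Before walking, Bob probes $(-10,-9)$ with color 2. There are three subcases.

*C1: its twin is $(-11,-10)$.* Bob walks to $(-13,-13)$. Near this tip and along its two tracks, the position is a translated mirror image of Case A.

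*C2: its twin is $(-9,-10)$ or $(-11,-8)$.* This pair lies on $a+b=-19$. Bob walks northwest and southeast from its two ends, alternating colors 1 and 2, until it spans the quadrant $a\le1$, $b\le0$. No other stone touches the tracks of these walks. He then wins by Lemma 10, heading southwest from $(1,0)$, with $t=10$.

*C3: its twin is $(-9,-8)$.* Bob walks to $(-11,-11)$. Temporarily move the origin to $(-10,-10)$. The tip $(-1,-1)$ then has color 1, and $(0,1),(1,2)$ have color 2. Bob colors $(-2,0)$ with 2. Both tracks
$$
T((-1,-1),(-2,0),\text{north}),\qquad T((-2,0),(-1,-1),\text{east})
$$
are open, each with a single obstruction at $z_3$. Seven uncolored vertices touch both, and they give the following replies.

- A reply at $(0,-1)$, $(1,0)$, $(-2,1)$, or $(-1,2)$ affects one track only at $z_1$. That track stays open.
- Color 2 is illegal at $(0,0)$ and $(-1,1)$. Color 3 or 4 at either vertex creates a threat with center $(-1,0)$.
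- Color 1 at $(-1,1)$ leaves $T((-2,0),(-1,1),\text{north})$ open.
- The remaining replies are color 1 at $(0,0)$, and any color at $(-1,0)$.

After a reply of the last kind, Bob walks northwest from $(-2,0)$ by coloring $(-3,1)$ with 1. Lemma 9 applies, since only the first target of the north track can be obstructed. The new tip is $(-4,2)$. Returning to the earlier coordinates, call this tip $W'=(-14,-8)$.

**Final probe.** In the unfinished parts of Cases B and C3, Bob has the tip $(-22,-22)$ heading southwest and the tip $W'$ heading northwest. Both have colors in $\{1,2\}$. He probes $Z=(-1001,-15)$ with color 1.

If its twin lies on $b-a=986$, he walks northeast from this pair, alternating colors 1 and 2, until the wall spans the northwest quadrant of $W'$. Lemma 10 applies at $W'$, with $t=492$ in Case B and $t=490$ in Case C3.

Otherwise the twin lies on $a+b=-1016$. He walks southeast in the same manner, and applies Lemma 10 at $(-22,-22)$ with $t=486$.

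The tracks of these walks are untouched by the earlier stones. A vertical track near their columns heads away from them, and a horizontal track near their rows ends over 400 columns before reaching them. The earlier stones, other than the chosen tip, also lie outside the region required to be empty in Lemma 10.

**Making the ladder vertical.** Bob can now secure a ladder. If it is vertical, the strategy stops. Otherwise he secures it.

With at most one exception, every stone in the strip lies in columns $-30,\dots,10$, behind the start of the ladder, or within ten columns of its start. Its track therefore passes through at least 120 consecutive empty columns. There Bob places the stone $B$ of Lemma 12. After every reply, Lemma 12 or Lemma 8 shows that the strip is ready.

It remains to check property 1. After a probe or the move at $B$, Lemma 8 applies with $w$ absent. After the move at $(-2,0)$ in C3, a north track is open. Every other move is forcing, so Bob wins if he moves again.

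Finally, there are fewer than 600 moves before $B$ and fewer than 600 after it. The bound on their positions follows from the displayed coordinates. ∎

**Lemma 14 (Many strips).** *Given $2r$ disjoint empty vertical strips, Bob, to move, can obtain vertical ladders in $r$ of them at once, again with the move. He needs at most $4000r$ moves.*

*Proof.* Bob runs Proposition 13 separately in each strip. Initially all strips are *active*. He always moves in an active strip, which becomes *waiting*.

A move by Alice in a waiting strip is treated as her reply there. It makes the strip active again, or *finished* if the local strategy stops. A move by Alice in any other strip makes that strip *spoiled*.

Each move of Bob increases the number of waiting strips minus the number of spoiled strips by one. Each move of Alice decreases this difference by at most one. When Bob has no active strip left, at most $r$ strips are therefore spoiled. All others are ready.

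Bob secures ladders in $r$ of them in turn. His moves are forcing, so Alice cannot disturb any other strip during this process. ∎

### 4.6 Strategy Analysis

*Proof of Theorem 2.* Five colors suffice because the maximum degree is four.

Suppose first that there are at most three colors. One color clearly fails. Otherwise Bob gives color 1 to a vertex $(0,0)$ far from the boundary and from all stones. By reflection, assume that both coordinates of Alice's reply are nonpositive. Bob colors $(1,1)$ with 2, which wins if there are two colors. With three colors, he threatens to put color 3 at either $(2,0)$ or $(0,2)$. These vertices are at distance four, so Alice cannot prevent both.

Now let there be four colors.

*Vertical ladders.* Bob applies Lemma 14 to $1.2\cdot10^6$ empty strips within columns $-10^{10},\dots,10^{10}$. At least $3\cdot10^5$ of the resulting ladders have the same direction, say north. Choose a boundary between strips with at least 150,000 of these ladders on each side.

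*Horizontal ladders.* Alice has placed at most $2.4\cdot10^9+1$ stones, and all of Bob's stones lie below row 2000. Hence some 90,000 consecutive rows between rows 2000 and $N$ are empty. Divide them into 18 horizontal strips, with centers next to the chosen boundary.

The rotated Lemma 14 gives nine horizontal ladders in at most 36,000 moves. Five have the same direction, say east.

Group the north-going ladders east of the boundary into consecutive quadruples. For each quadruple, take the band of columns from its first strip through its last. There are at least 37,500 disjoint bands. Bob's new stones meet at most the first, and Alice's meet at most 36,000. Some band has therefore received no new stone.

We now have an empty rectangle crossed by five horizontal and four vertical ladders. Parallel ladders are more than 1000 apart, and each is more than 500 from the sides parallel to it.

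*The crossing.* If a horizontal and a vertical ladder have the same parity, Lemma 7 finishes the game. Otherwise we may call all five horizontal ladders even and all four vertical ladders odd. From now on, let new tracks end 200 steps beyond the outermost of these ladders.

Bob places the stone $B$ of Lemma 12 beside the middle horizontal ladder, midway between the two middle vertical ladders. Let $w$ be Alice's reply. By that lemma and the observation following its statement, he can secure either an even vertical ladder or an odd horizontal ladder.

Whichever way the new ladder heads, it crosses two old ladders of its own parity. The stone $w$ lies within distance 200 of at most one of their two tracks. All other stones placed in this stage are far from both tracks. Lemma 7 therefore applies at one of the two crossings, and Bob wins. ∎

## 5 Generalization: Graphs Containing a Large Grid

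The strategy uses neither the boundary of the board nor an obligation for Alice to move. This allows it to be played inside a larger graph.

*Proof of Theorem 3.* Let $H$ be the given grid in $G$. Bob plays the strategy of Theorem 2 on $H$, treating moves outside $H$ as passes. Every move of Alice in $H$ that is legal in $G$ is also legal in $H$.

Bob colors only interior vertices of $H$. These already have four neighbors in $H$, so they have no other neighbors in $G$. His moves are therefore legal in $G$, and the vertex that he makes uncolorable in $H$ is uncolorable in $G$. Thus $\chi_g(G)\ge5$, and the degree bound gives equality. ∎

In particular, $\chi_g(P_h\square C_n)=\chi_g(C_h\square C_n)=5$ for all $h,n\ge10^{15}$. This includes tori with two odd sides.

## 6 Conclusion and Open Problems

Bob's strategy depends on the interaction between the two classes of the bipartition. Each ladder uses one class, while stones in the other class make Alice's twins illegal. This lets him start and turn ladders. A large board then provides room to store enough of them to force a crossing.

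The threshold $10^{15}$ comes from crude counting and is presumably far from the truth. What is the smallest square grid with game chromatic number five? For which least height $h$ does $P_h\square P_n$ need five colors for all large $n$? Theorem 2 shows that this height exists, and [6] shows that it is at least five.

It would also be interesting to know whether large $d$-dimensional grids attain the degree bound $2d+1$ when $d\ge3$.
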